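\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\uOmega}{\underline{\Omega}}
\newcommand{\uP}{\underline{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[Deformations of higher Du Bois singularities]{Deformations and base change for higher Du Bois singularities via the Gauss--Manin connection}
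\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ning's theorem that strict higher Du Bois singularities lift from a Cartier divisor to the ambient variety, and of the resulting base change theorem for the relative Du Bois complex. In place of the injectivity theorem, we compute the torsion of certain direct images on the projective line, using only Deligne's mixed Hodge theory. The argument needs no cyclic covers, duality, or Hodge modules, and it reproves the case of ordinary Du Bois singularities.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a singular complex variety $X$, the Hodge-theoretic role of the sheaf of $p$-forms is played by a complex $\uOmega^p_X$, introduced by Du Bois \cite{DB81}. One calls $X$ \emph{strict-$m$-Du Bois} if the comparison map $\Omega^p_X\to\uOmega^p_X$ from K\"ahler differentials is a quasi-isomorphism for every $p\le m$. The case $m=0$ defines Du Bois singularities. The higher conditions were first investigated for hypersurfaces \cite{MOPW23,JKSY22}; see \cite{SVV23,Kov25} for their variants on general varieties.

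This note concerns two questions about these singularities in families, both settled by Ning \cite{Nin26}.

\smallskip
{\bf Deformations}. Does the condition pass from a Cartier divisor to a neighborhood of it in the ambient variety?

\smallskip
{\bf Base change}. For a family over a curve, does the relative Du Bois complex restrict to the Du Bois complex of such a fiber? The base change problem was raised by Kov\'acs--Taji \cite{KT25}.

\subsection{Deformations}

Our main purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.3]{Nin26}. For $m=0$ it is due to Kov\'acs--Schwede \cite{KS16}.

\begin{theorem}[$=$ Theorem \ref{thm_deform}]\label{thm_deform_intro}
If an effective Cartier divisor $Z$ on a complex variety $X$ is strict-$m$-Du Bois, then so is some open neighborhood of $Z$ in $X$.
\end{theorem}

The proof in \cite{Nin26} first establishes an injectivity theorem for the Grothendieck dual of $\Omega^m_X\to\uOmega^m_X$, by adapting the cyclic cover argument of \cite{Kov25} to K\"ahler differentials. It then applies that theorem to an auxiliary variety of dimension $\dim X+m+1$, in an induction that starts from \cite{KS16}. Chen--Dirks--Olano \cite{CDO26} give another proof of the injectivity theorem, through filtered duality and mixed Hodge modules.

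We use neither the injectivity theorem nor the auxiliary variety. Given a morphism $f:X\to\bbP^1$, we thicken the truncated de Rham complex $\Omega_X^{\le m}$ along the graph of $f$. This gives an explicit complex $P_m$ whose differential is linear over the base. The same recipe on a hyperresolution gives a complex $\uP_m$. All the Hodge theory is then contained in the following statement, which has no hypothesis on singularities.

\begin{theorem}[$=$ Theorem \ref{thm_surj}]\label{thm_surj_intro}
Let $X$ be a proper variety, $f:X\to\bbP^1$ a morphism, and $X_0=f^{-1}(0)$. Then
\[
\bbH^i_{X_0}(X,P_m)\to\bbH^i_{X_0}(X,\uP_m)
\]
is surjective for all $i$ and $m$.
\end{theorem}

The reason is that the torsion of the coherent sheaf $R^if_*\uP_m$ is generated by topological classes that vanish on nearby fibers, and topological classes lift to $P_m$. We prove this by induction on $m$, integrating the Gauss--Manin connection. Theorem \ref{thm_deform_intro} follows by taking a hyperplane section and chasing one square.

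\subsection{Base change}

We also recover \cite[Theorem 1.1]{Nin26}. Here $\uOmega^{p,-}_{X/B}$ is the relative Du Bois complex of \cite{Kov96,KT25}, and $\uOmega^{p,+}_{X/B}$ is the variant introduced in \cite{Nin26}.

\begin{theorem}[$=$ Theorem \ref{thm_bc}]
Let $f:X\to B$ be a flat morphism from a variety to a smooth curve, and let $b\in B$.
\begin{enumerate}
\item If $X_b$ is strict-$m$-Du Bois, then $\uOmega^{p,+}_{X/B}\Lotimes\scrO_{X_b}\simeq\uOmega^p_{X_b}$ for all $p\le m$.
\item If $X_b$ is strict-$m$-Du Bois for every $m$, then for all $p$,
\[
\uOmega^{p,-}_{X/B}\Lotimes\scrO_{X_b}\simeq\uOmega^{p,+}_{X/B}\Lotimes\scrO_{X_b}\simeq\uOmega^p_{X_b}.
\]
\end{enumerate}
\end{theorem}

For bases of higher dimension, see \cite{KN26,Dir26}. We do not reprove the injectivity theorem itself, and we do not revisit the local-freeness theorem or the counterexamples of \cite{Nin26}.

\smallskip

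Several ideas below come from earlier work. Lifting classes through the constant sheaf goes back to Du Bois--Jarraud \cite{DJ74}. Splitting off an isolated point in a compactification is a device of Kov\'acs \cite{Kov99}. The use of hyperplane sections followed by Elkik's argument \cite{Elk78} is the strategy of \cite{Kov00} for $m=0$. As explained in \cite[\S 12]{KS11}, that proof requires $X\setminus Z$ to be Du Bois, because cutting by hyperplanes need not make the bad locus finite. Theorem \ref{thm_surj_intro} removes this obstacle. It may be viewed as a one-parameter relative analogue of the local cohomology form of the injectivity theorem, cf.\ \cite{MSS17}. The complex $P_m$ is a relative version of the algebraic de Rham complex modulo its infinitesimal filtration \cite{Har75,Bha12}, whose absolute version is central to \cite{CDO26}. A dual graph construction appears in \cite{Dir26}. Finally, \cite{Dir26} quotes a deformation theorem for a different class, the symbolically $m$-Du Bois singularities, from forthcoming work of Chen--Dirks--Olano, which we have not seen.

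\subsection*{Paper outline}

Section \ref{section_prelim} states the standard results we use and proves two lemmas on divisors. Section \ref{section_P} defines $P_m$. Section \ref{section_surj} proves Theorem \ref{thm_surj_intro}. Deformations and base change are treated in Sections \ref{section_deform} and \ref{section_bc}.

\section{Preliminaries}\label{section_prelim}

A variety is a reduced separated scheme of finite type over $\bbC$, not necessarily irreducible or equidimensional. Points are closed points. We use the Zariski topology, except for constant coefficients and for objects marked $\an$. For an endomorphism $g$ of a complex $K$, we write
\[
K/g:=\Cone(g:K\to K).
\]
If $K\in D^b_{\rm coh}(X)$ and $g$ is a regular function, then $\Supp(K/g)=\Supp K\cap V(g)$ by Nakayama's lemma.

A (cubical) hyperresolution $\varepsilon:X_\bullet\to X$ is a finite diagram of smooth varieties $X_\alpha$, proper over $X$, that satisfies cohomological descent. We compute $R\varepsilon_*$ with Godement resolutions, so that all cones below are cones of maps of complexes. Put
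\[
\uOmega^p_X=R\varepsilon_*\Omega^p_{X_\bullet},\qquad
\uOmega^{\le m}_X=R\varepsilon_*\Omega^{\le m}_{X_\bullet},
\]
where $\Omega^{\le m}=[\scrO\to\Omega^1\to\dots\to\Omega^m]$ is the truncated de Rham complex. Apart from general facts on coherent and constructible sheaves, we rely only on the next two theorems.

\begin{theorem}[{\cite{DB81}, \cite[Exp.~I, V]{GNPP88}, \cite[\S\S 5.2, 7.3]{PS08}}]\label{thm_DB}
Let $X$ be a variety.
\begin{enumerate}
\item There is a hyperresolution of $X$ with $\dim X_\alpha\le\dim X$ for all $\alpha$. Given a closed subvariety $Z\subseteq X$, it can be chosen so that the inclusion lifts to a morphism of hyperresolutions $Z_\bullet\to X_\bullet$.
\item The object $\uOmega^p_X\in D^b_{\rm coh}(X)$ and the map $\Omega^p_X\to\uOmega^p_X$ do not depend on the hyperresolution, and are compatible with restriction to open subsets.
\item A general member $H$ of a basepoint-free linear system is reduced, and $X_\bullet\times_XH$ is a hyperresolution of $H$.
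\item The sheaf $h^0(\uOmega^p_X)$ is torsion-free \cite[\S\S 4, 7]{HJ14}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[2.3.5]{Del71}, \cite[\S\S 8.1--8.2]{Del74}, \cite[\S 5.3]{PS08}}]\label{thm_Deligne}
Let $F^\bullet$ denote the Hodge filtration on the cohomology of a variety.
\begin{enumerate}
\item Let $X_\bullet$ be a hyperresolution of a proper variety $X$, and let $U\subseteq X$ be open. Suppose the preimage $D_\alpha\subseteq X_\alpha$ of $X\setminus U$ is a smooth, possibly empty, divisor for every $\alpha$. Then the natural map
\[
H^i(U,\bbC)\cong\bbH^i(X_\bullet,\Omega^\bullet_{X_\bullet}(\log D_\bullet))\to\bbH^i(X_\bullet,\Omega^{\le m}_{X_\bullet}(\log D_\bullet))
\]
is surjective with kernel $F^{m+1}H^i(U,\bbC)$.
\item Pullback along a morphism of varieties is strictly compatible with $F^\bullet$.
\end{enumerate}
\end{theorem}

\begin{definition}
For a variety $X$, set
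\[
C^p_X=\Cone(\Omega^p_X\to\uOmega^p_X),\qquad\Sigma_m(X)=\bigcup_{p\le m}\Supp C^p_X.
\]
We say that $X$ is \emph{strict-$m$-Du Bois} if the closed set $\Sigma_m(X)$ is empty. For $m=-1$ this is no condition. A scheme called strict-$m$-Du Bois is in particular understood to be reduced.
\end{definition}

By Theorem \ref{thm_DB}(4), if $X$ is strict-$m$-Du Bois then $\Omega^p_X$ is torsion-free for $p\le m$.

\subsection{K\"ahler differentials along a divisor}

The following observation is from \cite[\S 2.1]{Nin26}. We include a proof.

\begin{lemma}\label{lem_conormal}
Let $f$ be a nonzerodivisor on a variety $X$ such that $Z=V(f)$ is reduced.
\begin{enumerate}
\item If $\Omega^{p-1}_Z$ is torsion-free, there is an exact sequence
\[
0\to\Omega^{p-1}_Z\xrightarrow{df\wedge}\Omega^p_X|_Z\to\Omega^p_Z\to0.
\]
\item Let $K_q=[\scrO_X\xrightarrow{df\wedge}\Omega^1_X\to\dots\xrightarrow{df\wedge}\Omega^q_X]$, in degrees $0,\dots,q$. If $\Omega^p_Z$ is torsion-free for all $p\le q$, then restriction of $q$-forms gives a quasi-isomorphism $K_q/f\to\Omega^q_Z[-q]$.
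\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Omega^\bullet_Z$ is the quotient of $\Omega^\bullet_X|_Z$ by the ideal generated by $df$. Since $df\wedge df=0$, the sequence in (1) is well defined and right exact. At a smooth point of $Z$, the variety $X$ is smooth and $df\ne0$, so the first map is injective there. Its kernel is therefore torsion, hence zero.

For (2), let $p\le q$. By (1), $\Omega^p_X|_Z$ is torsion-free on $Z$. Let $T\subseteq\Omega^p_X$ be the subsheaf of sections killed by a power of $f$. As $f$ is injective on $\Omega^p_X/T$, the sheaf $T/fT$ embeds in $\Omega^p_X|_Z$. It vanishes at smooth points of $Z$, so $T=fT$, and thus $T=0$. Hence $K_q/f\simeq K_q|_Z$. Splicing the sequences in (1) gives $K_q|_Z\simeq\Omega^q_Z[-q]$.
\end{proof}

\subsection{General hyperplane sections}

We need the following form of a familiar Bertini statement, cf.\ \cite[\S 3]{SVV23}.

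\begin{lemma}\label{lem_Bertini}
Let $X\subseteq\bbA^N$ be a strict-$(m-1)$-Du Bois affine variety, and let $H=V(h)\subseteq X$ be a general hyperplane section. Then $\Sigma_m(H)=\Sigma_m(X)\cap H$.
\end{lemma}

\begin{proof}
It is enough to show that $C^p_X/h\simeq C^p_H$ for $0\le p\le m$. By induction on $p$ and the hypothesis on $X$, we may assume $C^{p-1}_H=0$. Then $\Omega^{p-1}_H$ is torsion-free. Moreover $h$, being general, is a nonzerodivisor on $\Omega^p_X$. Applying Lemma \ref{lem_conormal}(1) to $H\subseteq X$ and to its smooth preimages in the $X_\alpha$, we get a morphism of triangles
\[
\begin{tikzcd}
\Omega^{p-1}_H\ar[r]\ar[d]&\Omega^p_X/h\ar[r]\ar[d]&\Omega^p_H\ar[d]\ar[r,"+1"]&{}\\
\uOmega^{p-1}_H\ar[r]&\uOmega^p_X/h\ar[r]&\uOmega^p_H\ar[r,"+1"]&{}
\end{tikzcd}
\]
The left vertical map is a quasi-isomorphism, so the other two have quasi-isomorphic cones.
\end{proof}

\section{The de Rham complex along a graph}\label{section_P}

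In this section and the next, $B=\bbP^1$ has affine coordinate $t$, and $f:X\to B$ is any morphism from a variety. On $f^{-1}(\bbA^1)$ we regard $f$ as a function.

\begin{construction}\label{cons_P}
Let $\scrI$ be the ideal of the graph of $f$ in $X\times B$. For $m\ge-1$, let $P_m$ be the quotient of the de Rham complex $\Omega^\bullet_{X\times B/B}$ with terms
\[
P^p_m=\Omega^p_{X\times B/B}\big/\scrI^{m+1-p}\Omega^p_{X\times B/B}\quad(p\le m),\qquad P^p_m=0\quad(p>m).
\]
In particular $P_{-1}=0$. The terms are supported on the graph, so we view $P_m$ as a complex of $f^{-1}\scrO_B$-modules on $X$. Pullback from $X$, differentiation in the direction of $B$, and restriction to $X_b\times\{b\}$ define maps of complexes
\[
\iota:\Omega^{\le m}_X\to P_m,\qquad\nabla:P_m\to P_{m-1}\otimes\Omega^1_B,\qquad\rho_b:P_m\to\Omega^{\le m}_{X_b}.
\]
Here and below, tensor products with sheaves on $B$ are taken over $f^{-1}\scrO_B$.

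Explicitly, over $\bbA^1$ the ideal $\scrI$ is generated by $s=t-f$, and
\begin{equation}\label{eqn_local}
P^p_m=\bigoplus_{k=0}^{m-p}s^k\,\Omega^p_X,\qquad
\begin{aligned}
d(s^k\omega)&=s^kd\omega-ks^{k-1}df\wedge\omega,\\
\nabla(s^k\omega)&=ks^{k-1}\omega\otimes dt.
\end{aligned}
\end{equation}
The coordinate $t$ acts as $f+s$. The other chart of $B$ has the same description.

The construction is functorial for varieties over $B$. Given a hyperresolution $\varepsilon:X_\bullet\to X$, we can therefore define
\[
\uP_m=R\varepsilon_*P_{m,X_\bullet},\qquad Q_m=\Cone(P_m\to\uP_m).
\]
\end{construction}

\begin{lemma}\label{lem_P}
Let $m\ge0$.
\begin{enumerate}
\item The sequence $0\to\Omega^{\le m}_X\xrightarrow{\iota}P_m\xrightarrow{\nabla}P_{m-1}\otimes\Omega^1_B\to0$ is exact.
\item The complex $Q_m$ is acyclic outside $\Sigma_m(X)$. On $f^{-1}(\bbA^1)\setminus\Sigma_{m-1}(X)$ we have $Q_m\simeq C^m_X[-m]$, with $t$ acting as $f$.
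\item Let $b\in\bbA^1$. Suppose $X_b$ is a reduced Cartier divisor and $\Omega^p_{X_b}$ is torsion-free for $p\le m$. Then over $\bbA^1$, the map $\rho_b$ induces a quasi-isomorphism
\[
P_m/(t-b)\to\Omega^{\le m}_{X_b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eqn_local}.

For (2), filter by the degree of forms. On either chart, the graded pieces of $Q_m$ are $\bigoplus_{k=0}^{m-p}s^kC^p_X[-p]$ for $0\le p\le m$, and $s$ acts as zero on the piece with $p=m$.

For (3), filter $P_m$ instead by the subcomplexes $\bigoplus_{k+p\ge q}s^k\Omega^p_X$, and filter $\Omega^{\le m}_{X_b}$ by degree. Both $t$ and $\rho_b$ respect these filtrations. For $0\le q\le m$, the $q$-th graded piece of $P_m$ is
\[
s^q\scrO_X\to s^{q-1}\Omega^1_X\to\dots\to\Omega^q_X.
\]
Its differentials are nonzero constant multiples of $df\wedge$, and $t$ acts on it as $f$. It is thus isomorphic to $K_q$, and Lemma \ref{lem_conormal}(2), applied to $f-b$, finishes the proof.
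\end{proof}

\section{A surjectivity theorem}\label{section_surj}

\begin{theorem}\label{thm_surj}
Let $X$ be a proper variety with a hyperresolution $X_\bullet$, and let $f:X\to B=\bbP^1$ be a morphism. Then $\bbH^i_{X_0}(X,P_m)\to\bbH^i_{X_0}(X,\uP_m)$ is surjective for all $i$ and $m$.
\end{theorem}

We keep these hypotheses throughout the section.

\begin{notation}\label{notation_MN}
Set
\[
\scrM^i_m=R^if_*P_m,\qquad\scrN^i_m=R^if_*\uP_m.
\]
The terms of $P_m$ and $P_{m,X_\alpha}$ are coherent sheaves on schemes proper over $B$, and the differentials are $\scrO_B$-linear. By the hypercohomology spectral sequence and GAGA, $\scrM^i_m$ and $\scrN^i_m$ are coherent and their formation commutes with analytification. The inclusion of constants $\bbC\to P^{\an}_m$ therefore gives maps
\[
R^if_*\bbC\to(\scrM^i_m)^{\an}\to(\scrN^i_m)^{\an},
\]
whose composite we call $c_m$. We also have the Gauss--Manin map $\nabla:\scrN^i_m\to\scrN^i_{m-1}\otimes\Omega^1_B$. On functions from $B$ the operator $\nabla$ is the usual differential, so
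\begin{equation}\label{eqn_Leibniz}
\nabla(g\,c_m(v))=c_{m-1}(v)\otimes dg
\end{equation}
for local sections $g$ of $\scrO^{\an}_B$ and $v$ of $R^if_*\bbC$.

Fix a dense Zariski open set $B^\circ\subseteq\bbA^1\setminus\{0\}$ over which every $X_\alpha\to B$ is smooth and every $R^if_*\bbC$ is locally constant. Shrinking it, we may assume that for $b\in B^\circ$ the fiber $X_b$ is reduced with hyperresolution $X_\bullet\times_XX_b$. Empty fibers are allowed.
\end{notation}

\subsection{General fibers}

\begin{lemma}\label{lem_generic}
For $b\in B^\circ$, the map
\[
H^i(X_b,\bbC)=(R^if_*\bbC)_b\xrightarrow{c_m}\scrN^i_m\otimes\bbC(b)
\]
is surjective with kernel $F^{m+1}H^i(X_b,\bbC)$. In particular, the cokernel of $\scrM^i_m\to\scrN^i_m$ is torsion.
\end{lemma}

\begin{proof}
Lemma \ref{lem_P}(3), applied to each $X_\alpha$, gives $\uP_m/(t-b)\simeq\uOmega^{\le m}_{X_b}$. The long exact sequence of multiplication by $t-b$ then gives an injection
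\[
\scrN^i_m\otimes\bbC(b)\hookrightarrow\bbH^i(X_b,\uOmega^{\le m}_{X_b}).
\]
Its composite with $c_m$ is the natural map from $H^i(X_b,\bbC)$, which is surjective with kernel $F^{m+1}$ by Theorem \ref{thm_Deligne}(1). This proves the first claim. The second follows because $c_m$ factors through $(\scrM^i_m)^{\an}$.
\end{proof}

\subsection{Flat sections and torsion}

We first show that global flat sections of $\scrN^i_m$ come from topology. The proof uses the description of $\nabla$ as a connecting map, as in \cite{KO68}.

\begin{lemma}\label{lem_flat}
Let $\tau\in H^0(B,\scrN^i_m)$ satisfy $\nabla\tau=0$. Then there are a finite set $S\subseteq B^\circ$ and a class $\sigma\in H^i(U,\bbC)/F^{m+1}$, where $U=f^{-1}(B\setminus S)$, such that
\[
c_m(a)=\tau|_{B\setminus S}
\]
for every representative $a\in H^i(U,\bbC)$ of $\sigma$.
\end{lemma}

\begin{proof}
By Serre vanishing, we can choose $S$ so large that
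\begin{equation}\label{eqn_Serre}
H^1(B,\scrN^{i-1}_{m-1}\otimes\Omega^1_B(S))=0.
\end{equation}
The preimage $D_\alpha\subseteq X_\alpha$ of $S$ is a smooth divisor. Define a complex $J$ on $X_\bullet$ in the same way as $P_m$, but with absolute logarithmic forms: on $X_\alpha$, its term in degree $p\le m$ is $\Omega^p_{X_\alpha\times B}(\log(X_\alpha\times S))$ modulo $\scrI^{m+1-p}$. Separating the forms that involve $\Omega^1_B$ gives an exact sequence
\[
0\to P_{m-1,X_\bullet}\otimes\Omega^1_B(S)[-1]\to J\xrightarrow{\pi}P_{m,X_\bullet}\to0,
\]
whose connecting map is $\nabla$, up to sign.

Since $B$ is a curve, the Leray spectral sequence shows that $\tau$ lifts to a class $\tilde\tau\in\bbH^i(X,\uP_m)$. By \eqref{eqn_Serre}, it also shows that
\[
\bbH^i(X,\uP_{m-1}\otimes\Omega^1_B(S))\to H^0(B,\scrN^i_{m-1}\otimes\Omega^1_B(S))
\]
is injective. This map sends $\nabla\tilde\tau$ to $\nabla\tau=0$. Hence $\tilde\tau=\pi(\theta)$ for some $\theta\in\bbH^i(X_\bullet,J)$.

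Pullback from $X_\alpha$ and restriction to the graph give maps of complexes
\[
\Omega^{\le m}_{X_\bullet}\xrightarrow{\ j\ }J\xrightarrow{\ r\ }\Omega^{\le m}_{X_\bullet}(\log D_\bullet),\qquad\pi j=\iota.
\]
Over $U$, the composite $rj$ is the identity, and $j$ is a quasi-isomorphism by Lemma \ref{lem_P}(1). Therefore $\pi=\iota r$ on hypercohomology over $U$. Put $\sigma=r(\theta)$, so that $\iota(\sigma|_U)=\tilde\tau|_U$. By Theorem \ref{thm_Deligne}(1), $\sigma$ is an element of $H^i(U,\bbC)/F^{m+1}$. Any representative $a$ maps to the analytification of $\sigma|_U$ under the inclusion of constants, and so $c_m(a)=\tau|_{B\setminus S}$.
\end{proof}

For a coherent sheaf on $B$, let $H^k_0$ denote local cohomology at $0$. Thus $H^0_0$ is the torsion submodule of the stalk, which is unchanged by analytification.

\begin{proposition}\label{prop_torsion}
Let $V\subseteq(R^if_*\bbC)_0$ be the space of germs that vanish on a punctured neighborhood of $0$. Then $c_m(V)$ generates $H^0_0(\scrN^i_m)$ over $\bbC[t]$. In particular, $H^0_0(\scrM^i_m)\to H^0_0(\scrN^i_m)$ is surjective.
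\end{proposition}

\begin{proof}
A germ supported at $0$ maps to a germ supported at $0$. So $c_m$ restricts to a composite $V\to H^0_0(\scrM^i_m)\to H^0_0(\scrN^i_m)$, and the second claim follows from the first. We prove the first by induction on $m$, starting from $\scrN^i_{-1}=0$.

Let $\tau\in H^0_0(\scrN^i_m)$. Then $\nabla\tau$ is also supported at $0$, so by induction
\[
\nabla\tau=\sum_kc_{m-1}(v_k)\otimes g_k\,dt,\qquad v_k\in V,\quad g_k\in\bbC[t].
\]
Choose polynomials $G_k$ with $G_k'=g_k$, and subtract $\sum_kG_k\,c_m(v_k)$ from $\tau$. By \eqref{eqn_Leibniz}, we are reduced to the case $\nabla\tau=0$.

Extend $\tau$ by zero to $B$, and take $S$, $U$ and $a$ as in Lemma \ref{lem_flat}. Pick $b\in B^\circ\setminus S$. As $\tau$ vanishes at $b$, Lemma \ref{lem_generic} gives $a|_{X_b}\in F^{m+1}H^i(X_b,\bbC)$. By Theorem \ref{thm_Deligne}(2), we may change $a$ by an element of $F^{m+1}H^i(U,\bbC)$ so that $a|_{X_b}=0$. The section of $R^if_*\bbC$ defined by $a$ then vanishes on the connected set $B^\circ\setminus S$, where this sheaf is locally constant. Its germ at $0$ thus lies in $V$, and $c_m$ sends it to $\tau$.
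\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_surj}]
The Leray spectral sequence with supports gives a diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&H^1_0(\scrM^{i-1}_m)\ar[r]\ar[d]&\bbH^i_{X_0}(X,P_m)\ar[r]\ar[d]&H^0_0(\scrM^i_m)\ar[r]\ar[d]&0\\
0\ar[r]&H^1_0(\scrN^{i-1}_m)\ar[r]&\bbH^i_{X_0}(X,\uP_m)\ar[r]&H^0_0(\scrN^i_m)\ar[r]&0.
\end{tikzcd}
\]
The functor $H^1_0$ is right exact and kills torsion sheaves, so the left vertical map is surjective by Lemma \ref{lem_generic}. The right one is surjective by Proposition \ref{prop_torsion}. Hence so is the middle one.
\end{proof}

\section{The deformation theorem}\label{section_deform}

\begin{theorem}\label{thm_deform}
Let $Z$ be an effective Cartier divisor on a variety $X$. If $Z$ is strict-$m$-Du Bois, then $\Sigma_m(X)\cap Z=\emptyset$.
\end{theorem}

\begin{proof}
We use induction on $m$ and, for fixed $m$, on $\dim X$. There is nothing to prove if $m=-1$ or $\dim X=0$. The assertion is local along $Z$, so we may assume that $X$ is affine and strict-$(m-1)$-Du Bois, and that $Z=V(f)$ for a nonzerodivisor $f$. Then
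\[
\Sigma_m(X)\cap Z=\Supp(C^m_X/f).
\]

\smallskip
\emph{Step 1: this set is finite.} Let $H$ be a general hyperplane section of $X$. Then $Z\cap H$ is a Cartier divisor on $H$, and it is strict-$m$-Du Bois by Lemma \ref{lem_Bertini} applied to $Z$. The same lemma for $X$ and the induction on dimension give
\[
\Sigma_m(X)\cap Z\cap H=\Sigma_m(H)\cap Z=\emptyset.
\]
A closed subset of affine space that misses a general hyperplane is finite.

\smallskip
Suppose now that $x\in\Sigma_m(X)\cap Z$. Taking the closure of the graph of $f$, we obtain a projective variety $\overline X$ containing $X$ as an open subset, to which $f$ extends as a morphism $\overline X\to\bbP^1$. Choose compatible hyperresolutions of $(\overline X_0)_{\rm red}$ and $\overline X$. Write $P$, $\uP$, $Q$ for the complexes $P_m$, $\uP_m$, $Q_m$ on $\overline X$.

\smallskip
\emph{Step 2: the map $\bbH^i_x(\uP)\to\bbH^i_x(Q)$ is zero for all $i$.} By Lemma \ref{lem_P}(2), $Q$ is supported on $\Sigma_m(\overline X)$. By Step 1, $x$ is isolated in $\Sigma_m(\overline X)\cap\overline X_0$. Hence $\bbH^i_x(Q)$ is a direct summand of $\bbH^i_{\overline X_0}(\overline X,Q)$. It therefore suffices to know that
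\[
\bbH^i_{\overline X_0}(\overline X,\uP)\to\bbH^i_{\overline X_0}(\overline X,Q)
\]
is zero, and this is Theorem \ref{thm_surj}.

\smallskip
\emph{Step 3: reduction modulo $t$.} On $X$, restriction to $Z$ and to its hyperresolution gives a commutative square
\[
\begin{tikzcd}
P/t\ar[r]\ar[d]&\uP/t\ar[d]\\
\Omega^{\le m}_Z\ar[r]&\uOmega^{\le m}_Z.
\end{tikzcd}
\]
The bottom map is a quasi-isomorphism by hypothesis, and the left map is one by Lemma \ref{lem_P}(3). So $\bbH^i_x(P/t)\to\bbH^i_x(\uP/t)$ is injective for all $i$. By the long exact sequence, the top map in the next square is then surjective for all $i$:
\[
\begin{tikzcd}
\bbH^{i-1}_x(\uP/t)\ar[r,two heads]\ar[d]&\bbH^{i-1}_x(Q/t)\ar[d,"\delta"]\\
\bbH^i_x(\uP)\ar[r,"0"]&\bbH^i_x(Q).
\end{tikzcd}
\]
Here the vertical arrows are connecting maps, and the bottom arrow is zero by Step 2. Thus $\delta=0$, which means that $t$ is injective on $\bbH^i_x(Q)$.

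By Lemma \ref{lem_P}(2), this says that $f$ is injective on every $\bbH^i_x(C^m_X)$. Each element of these modules is killed by a power of $f$, so they all vanish. Consequently $\bbH^i_x(C^m_X/f)=0$ for all $i$. But $x$ is an isolated point of $\Supp(C^m_X/f)$, so these groups are the stalks $h^i(C^m_X/f)_x$, and they are not all zero. This contradiction proves the theorem.
\end{proof}

\section{From deformations to base change}\label{section_bc}

Let $f:X\to B$ be a flat morphism from a variety of dimension $n+1$ to an arbitrary smooth curve, and let $Z=X_b$. After shrinking $B$, choose a function $t$ that cuts out $b$ and whose differential trivializes $\omega_B$. We write $f$ also for $t\circ f$, so that $Z=V(f)$.

The two relative Du Bois complexes are defined in \cite[Construction 3.1]{Nin26} and \cite[1.3]{Kov96} as iterated cones of the map $df\wedge$ on a hyperresolution. Written as total complexes, they are
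\begin{align*}
\uOmega^{p,+}_{X/B}&=R\varepsilon_*\big[\scrO_{X_\bullet}\xrightarrow{df\wedge}\dots\xrightarrow{df\wedge}\Omega^p_{X_\bullet}\big],&&\text{with $\Omega^p$ in degree $0$},\\
\uOmega^{p,-}_{X/B}&=R\varepsilon_*\big[\Omega^{p+1}_{X_\bullet}\xrightarrow{df\wedge}\dots\xrightarrow{df\wedge}\Omega^{n+1}_{X_\bullet}\big],&&\text{with $\Omega^{p+1}$ in degree $0$}.
\end{align*}
For $Z$ reduced, choose $Z_\bullet\to X_\bullet$ as in Theorem \ref{thm_DB}(1). Both $f$ and $df$ pull back to zero on $Z_\bullet$, so restriction of $p$-forms defines the base change map
\[
\alpha_p:\uOmega^{p,+}_{X/B}\Lotimes\scrO_Z\to\uOmega^p_Z.
\]

\begin{theorem}\label{thm_bc}
In this situation, the following hold.
\begin{enumerate}
\item If $Z$ is strict-$m$-Du Bois, then $\alpha_p$ is a quasi-isomorphism for $p\le m$.
\item If $Z$ is strict-$m$-Du Bois for every $m$, then for all $p\in\bbZ$ there are natural quasi-isomorphisms
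\[
\uOmega^{p,-}_{X/B}\Lotimes\scrO_Z\simeq\uOmega^{p,+}_{X/B}\Lotimes\scrO_Z\simeq\uOmega^p_Z.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $p<0$, the source and target of $\alpha_p$ are zero. For $0\le p\le m$, consider the commutative square
\[
\begin{tikzcd}
K_p[p]\Lotimes\scrO_Z\ar[r]\ar[d]&\uOmega^{p,+}_{X/B}\Lotimes\scrO_Z\ar[d,"\alpha_p"]\\
\Omega^p_Z\ar[r]&\uOmega^p_Z.
\end{tikzcd}
\]
By Theorem \ref{thm_deform}, $\Omega^q_X\to\uOmega^q_X$ is a quasi-isomorphism near $Z$ for all $q\le p$. Filtering by the degree of forms shows that the top map is a quasi-isomorphism. The left map is one by Lemma \ref{lem_conormal}(2), and the bottom map is one by hypothesis. This proves (1).

For (2), cut the complex $(\Omega^\bullet_{X_\bullet},df\wedge)$ between degrees $p$ and $p+1$. This gives a triangle
\[
\uOmega^{n+1,+}_{X/B}[p-n-1]\to\uOmega^{p,+}_{X/B}\to\uOmega^{p,-}_{X/B}\xrightarrow{+1}.
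\]
By (1), $\uOmega^{n+1,+}_{X/B}\Lotimes\scrO_Z\simeq\uOmega^{n+1}_Z$, which vanishes because $\dim Z\le n$. So the second map of the triangle becomes a quasi-isomorphism after applying $\Lotimes\scrO_Z$, and (2) follows from (1).
\end{proof}

\end{document}
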